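\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\U}[1]{\mathbf{U}_{\beta,#1}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\m}{\mathbf{m}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Hausdorff measure of unique beta expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix an integer $N\ge2$ and a base $\beta>1$. Let $\mathbf U_{\beta,N}$ be the set of numbers with exactly one $\beta$-expansion over the digits $0,1,\cdots,N-1$, and let $s$ be its Hausdorff dimension. We prove that $0<\mathcal H^s(\mathbf U_{\beta,N})<\infty$ for every $\beta$ above the Komornik-Loreti constant, with exactly one exception for each even $N\ge4$, namely $\beta=(N+4+\sqrt{(N+4)^2-32})/4$. Whenever the measure is finite, we give its distribution function and a variational formula for its total mass. At the exceptional base and at the Komornik-Loreti constant no gauge function gives positive finite measure. At the latter base the gauge $2^{-\gamma(\log_2\log_2(1/r))^2}$ gives infinite measure for $\gamma\le1/8$ and zero measure for $\gamma>1/8$. We also find the local H\"older exponent of the dimension function, which is halved at the exceptional base.
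\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $N\ge2$ and a base $\beta>1$. A sequence $d=(d_i)\in\{0,1,\cdots,N-1\}^\f$ is a \emph{$\beta$-expansion} of the number
\[
\Pi_\beta(d):=\sum_{i=1}^\f\frac{d_i}{\beta^i}.
\]
We write $\U{N}$ for the set of numbers with exactly one $\beta$-expansion. If $\beta\ge N$, then $\U{N}$ is, up to a countable set, an interval or a uniform Cantor set. Its dimension is $s=\log N/\log\beta$, and its $s$-dimensional Hausdorff measure is $((N-1)/(\beta-1))^s$ (cf.~\cite{Falconer_1985}).

For $\beta<N$ the study of $\U{N}$ goes back to Erd\H{o}s, Jo\'o and Komornik \cite{EJK_1990}. Its size changes at the Komornik-Loreti constant $\beta_c(N)$ of \cite{Komornik_Loreti_2002}. By the work of Glendinning and Sidorov \cite{Glendinning_Sidorov_2001} and its extensions \cite{DeVries_Komornik_2009,Kong_Li_Dekking_2010},
\begin{itemize}
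\item $\U{N}$ is at most countable for $\beta<\beta_c(N)$;
\item $\U{N}$ is uncountable and of dimension zero for $\beta=\beta_c(N)$;
\item the dimension of $\U{N}$ lies in $(0,1)$ for $\beta_c(N)<\beta<N$.
\end{itemize}

Kong and Li \cite[Theorem 2.6]{Kong_Li_2015} expressed $\dim_H\U{N}$ as an entropy divided by $\log\beta$ on a family of admissible intervals, which contains almost every base of $(\beta_c(N),N)$. Komornik, Kong and Li \cite{KKL_2017} and Allaart and Kong \cite{Allaart_Kong_2019} extended this formula to all bases and proved that the dimension is continuous in $\beta$. Alcaraz Barrera, Baker and Kong \cite{ABK_2019} found the maximal intervals on which the entropy is constant, and showed that the box dimension equals the Hausdorff dimension. More recently, for $N=2$, Lu, Steiner and Zou \cite{LSZ_2025} obtained the dimension as the largest root of an explicit equation, even when each digit has its own base.

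These results settle the dimension $s$ of $\U{N}$, but they do not say whether $\Hm^s(\U{N})$ is finite. The classical theorem of Mauldin and Williams \cite{Mauldin_Williams_1988} gives positive finite measure for strongly connected graph-directed sets. However, the subshift behind $\U{N}$ need not be transitive, and for uncountably many bases it is not described by a finite graph. To our knowledge the question has not been answered before.

Here we answer it for all $N$ and $\beta$. Theorem \ref{th:finite} says that $0<\Hm^s(\U{N})<\f$ for all $\beta>\beta_c(N)$, apart from a single quadratic base $\beta_*(N)$ which exists only for even $N\ge4$. Theorem \ref{th:value} identifies the measure. Theorem \ref{th:critical} treats the base $\beta_c(N)$, where the dimension is zero and a finer scale is needed. Together these theorems determine the bases for which $\U{N}$ has an exact gauge function. The same method sharpens the continuity of the dimension to an exact local H\"older exponent (Theorem \ref{th:holder}).

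\begin{example}
Take $N=10$, so that $\beta_c(10)\approx5.976$ and $\beta_*(10)=(7+\sqrt{41})/2\approx6.702$. For $6\le\beta<\beta_*(10)$ we have $s=\log2/\log\beta$, and Theorem \ref{th:explicit} gives
\[
\Hm^s(\U{10})=\frac{9}{(\beta-1)^s}.
\]
At $\beta=\beta_*(10)$ the dimension is still $\log2/\log\beta$, but the measure jumps to infinity. It is finite for every other $\beta>\beta_c(10)$.
\end{example}

Section \ref{sec:main} contains the definitions and the statements. In Section \ref{sec:properties} we count the blocks of unique expansions and study a change of base. Theorems \ref{th:finite}, \ref{th:value}, \ref{th:critical} and \ref{th:holder} are proved in Sections \ref{sec:finite}--\ref{sec:holder}, in this order. Section \ref{sec:explicit} gives the measure in closed form on a family of intervals.

\section{Preliminaries and main results}\label{sec:main}

Sequences, and blocks of equal length, are ordered lexicographically. The left shift is $\si$, the length of a block $w$ is $|w|$, and $wA=\{wx:x\in A\}$ for a set $A$ of sequences. The reflection of a digit $c$ is $\overline c=N-1-c$; blocks and sequences are reflected digit by digit. The block $w^-$ is obtained from $w$ by lowering its last digit by one.

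For $\beta\in(1,N]$ let $\al=\al(\beta)=(\al_i)$ be the \emph{quasi-greedy expansion} of $1$, that is, its largest $\beta$-expansion not ending in $0^\f$. Let $\tau=\tau_0\tau_1\cdots=01101001\cdots$ be the Thue-Morse sequence. The base $\beta_c=\beta_c(N)$ is determined by
\begin{equation}\label{eq:KL}
\al_i(\beta_c)=\begin{cases}k-1+\tau_i&\text{if }N=2k,\\ k+\tau_i-\tau_{i-1}&\text{if }N=2k+1.\end{cases}
\end{equation}
For $\beta\in[\beta_c,N)$ consider the non-empty subshift
\[
V=V_\beta:=\{d:\ \overline\al\le\si^nd\le\al\ \text{ for all }n\ge0\}.
\]
Let $B_n$ be the set of prefixes of length $n$ of its elements, and for $w\in B_n$ let $[w]$ be the set of elements of $V$ beginning with $w$. Put
\[
\la=\la(\beta):=\lim_{n\to\f}(\#B_n)^{1/n}.
\]
The dimension formula of \cite{Kong_Li_2015,KKL_2017,Allaart_Kong_2019} reads $\la=\beta^s$, where $s=\dim_H\U{N}$.

\begin{definition}
Let $a=a(\beta)=(a_i)$ be the largest element of $V_\beta$. The \emph{kneading series} of $\beta$ is
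\[
K(z)=K_\beta(z):=1-\sum_{i=1}^\f e_iz^i,\qquad e_i:=a_i-\overline{a_i}=2a_i-N+1.
\]
\end{definition}

Lemma \ref{lem:max} shows how to read off $a(\beta)$ from $\al(\beta)$.

\begin{definition}
A base $\beta$ is \emph{exceptional} if $N=2k\ge4$ and $\al(\beta)=(k+1)(k-1)^\f$. Equivalently, $N=2k\ge4$ and $\beta$ equals
\[
\beta_*=\beta_*(N):=\frac{k+2+\sqrt{(k+2)^2-8}}{2}.
\]
\end{definition}

A \emph{gauge} is a continuous non-decreasing function $\varphi:[0,\f)\to[0,\f)$ which vanishes exactly at $0$. The associated Hausdorff measure is $\Hm^\varphi$. The gauge is \emph{exact} for a set $A$ if $0<\Hm^\varphi(A)<\f$. Our main result is the following.

\begin{theorem}\label{th:finite}
Let $N\ge2$, $\beta\in(\beta_c(N),N)$ and $s=\dim_H\U{N}$.
\begin{itemize}
\item[(i)] If $\beta$ is not exceptional, then $0<\Hm^s(\U{N})<\f$.
\item[(ii)] If $\beta$ is exceptional, then $\Hm^s$ is infinite and $\si$-finite on $\U{N}$, and $\U{N}$ has no exact gauge.
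\end{itemize}
\end{theorem}

Positivity is the easy half of (i), and it can also be obtained from Furstenberg's argument for invariant sets \cite{Furstenberg_1967}. The main point is finiteness.

The next theorem says that the Hausdorff measure is computed by reading the unique $\beta$-expansion in base $\la$. For $A\subseteq V$ put
\[
\rho(A):=\inf\Big\{\frac{|\Pi_\beta(y)-\Pi_\beta(x)|^s}{|\Pi_\la(y)-\Pi_\la(x)|}:\ x,y\in A,\ \Pi_\la(x)\ne\Pi_\la(y)\Big\},
\]
with the convention that $\rho(A)=0$ if $\Pi_\la$ is constant on $A$.

\begin{theorem}\label{th:value}
Suppose that $\beta\in(\beta_c(N),N)$ is not exceptional. Then $1/\la=\beta^{-s}$ is the least positive zero of $K_\beta$, and this zero is simple. If $x\in\U{N}$ has the expansion $(d_i)$, then
\[
\Hm^s(\U{N}\cap[0,x])=\kappa\sum_{i=1}^\f\frac{d_i}{\la^i};\qquad\text{in particular,}\quad \Hm^s(\U{N})=\kappa\,\frac{N-1}{\la-1}.
\]
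Here $\kappa=\max_{v\in B_p}\rho([v])$ for any integer $p$ with $\la^p>2$. If $\la>2$, then $\kappa=\rho(V)$.
\end{theorem}

The use of a kneading series, and of a monotone map to a model of constant slope, is due to Milnor and Thurston \cite{Milnor_Thurston_1988}. For $N=2$ the description of $\la$ as a root is known \cite{BSV_2014,LSZ_2025}. Tiozzo \cite{Tiozzo_2018} proved that the least zero is simple for unimodal maps, which correspond to two digits. For larger alphabets simplicity can fail, and Lemma \ref{lem:key} finds all failures by a different, elementary argument.

We turn to the Komornik-Loreti constant. For $\ga>0$ let $\varphi_\ga$ be a gauge with
\[
\varphi_\ga(r)=2^{-\ga(\log_2\log_2(1/r))^2}\qquad\text{for }0<r\le1/2.
\]

\begin{theorem}\label{th:critical}
Let $N\ge2$ and $\beta=\beta_c(N)$. Then $\U{N}$ has no exact gauge. Moreover,
\[
\Hm^{\varphi_\ga}(\U{N})=\begin{cases}\f&\text{if }\ga\le1/8,\\0&\text{if }\ga>1/8.\end{cases}
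\]
\end{theorem}

Countable sets are null for every gauge, so the classification is complete.

\begin{corollary}
Let $N\ge2$ and $\beta>1$. Then $\U{N}$ has an exact gauge if and only if $\beta>\beta_c(N)$ and $\beta$ is not exceptional.
\end{corollary}

Finally, let $f(\beta)=\dim_H\U{N}$. Its \emph{local H\"older exponent} at $\beta$ is the supremum of those $\theta\in(0,1]$ for which $f$ is $\theta$-H\"older on some neighbourhood of $\beta$. Let $\E$ be the set of bases in $(\beta_c,N)$ at which $\la(\cdot)$ is not locally constant. On $(\beta_c,N)\setminus\E$ the function $f$ is smooth.

\begin{theorem}\label{th:holder}
At a non-exceptional $\beta\in\E$ the local H\"older exponent of $f$ is $f(\beta)$. The exceptional base belongs to $\E$, and there the exponent is $f(\beta_*)/2$.
\end{theorem}

This is modelled on the theorems of Carminati and Tiozzo \cite{Carminati_Tiozzo_2017} and Tiozzo \cite{Tiozzo_2018} for circle maps with a hole, from which we take the idea of comparing two kneading series. For $N=2$ it is a version of the result of \cite{Tiozzo_2018} in a different parameter. The halving of the exponent does not occur there.

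\section{Properties of unique expansions}\label{sec:properties}

We begin with the standard lexicographic facts (cf.~\cite{Parry_1960,EJK_1990,Baiocchi_Komornik_2007,DeVries_Komornik_2009}).

\begin{proposition}\label{prop:known}
The map $\beta\mapsto\al(\beta)$ is an increasing bijection between $(1,N]$ and the sequences $\al$ which do not end in $0^\f$ and satisfy $\si^n\al\le\al$ for all $n\ge0$. If $\si^nd\le\al(\beta)$ for all $n\ge0$, then $\Pi_\beta(d)\le1$. A sequence $d$ is the only $\beta$-expansion of $\Pi_\beta(d)$ if and only if $\si^nd<\al(\beta)$ whenever $d_n<N-1$, and $\si^nd>\overline{\al(\beta)}$ whenever $d_n>0$.
\end{proposition}

Throughout this section $\beta\in[\beta_c,N)$. Consider the compact shift-invariant set
\[
X:=\{d:\ \si^nd\le\al\text{ whenever }d_n<N-1,\ \ \si^nd\ge\overline\al\text{ whenever }d_n>0\}.
\]
By Proposition \ref{prop:known}, $\Pi_\beta(X)$ is the union of $\U{N}$ and a countable set. So we may work with $\Pi_\beta(X)$ in place of $\U{N}$.

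\begin{lemma}\label{lem:X}
\begin{itemize}
\item[(i)] $V=\{d\in X:\overline\al\le d\le\al\}$.
\item[(ii)] Every $d\in X\setminus\{0^\f,(N-1)^\f\}$ has the form $c^nc'x$, where $c\in\{0,N-1\}$, $n\ge0$, $c'$ is a digit and $x\in V$.
\item[(iii)] If $x<y$ belong to $X$ and first differ at index $n$, then
\[
\delta_\beta\,\beta^{-n}\le\Pi_\beta(y)-\Pi_\beta(x)\le\frac{N-1}{\beta-1}\,\beta^{1-n},\qquad\text{where }\ \delta_\beta:=\frac{N-\beta}{\beta-1}>0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
If $d\in X$ and $d\le\al$, then $\si d\le\al$. For $d_1<N-1$ this is the definition of $X$, and for $d_1=N-1$ we have $\al_1=d_1$ and $\si d\le\si\al\le\al$. The reflected statement holds as well, and (i) follows. For (ii), remove the shortest prefix of $d$ which contains a digit below $N-1$ and a digit above $0$. In (iii) we have $x_n<N-1$ and $y_n>0$. Hence all tails of $\si^nx$ and of $\overline{\si^ny}$ are at most $\al$. Thus $\Pi_\beta(\si^nx)\le1$ and $\Pi_\beta(\si^ny)\ge(N-1)/(\beta-1)-1=\delta_\beta$, which gives the lower bound. The upper bound is trivial.
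\end{proof}

The next lemma is essentially contained in \cite[Section 5]{Kong_Li_2015}.

\begin{lemma}\label{lem:max}
If $\al\in V$, then $a=\al$. Otherwise $a=(\al_1\cdots\al_m^-)^\f$, where $m$ is the least integer with $\si^m\al<\overline\al$.
\end{lemma}

\begin{proof}
Let $\al\notin V$. Since $V\ne\emptyset$ we have $m\ge1$; put $w=\al_1\cdots\al_m$. For $0\le i<m$,
\begin{equation}\label{eq:strict}
\al_{i+1}\cdots\al_m>\overline{\al_1\cdots\al_{m-i}},
\end{equation}
because $\si^i\al\ge\overline\al$, and equality in (\ref{eq:strict}) would give $\si^m\al\ge\si^{m-i}\overline\al\ge\overline\al$. In particular $\al_m>0$. No $x\in V$ begins with $w$, since otherwise $\si^mx\le\si^m\al<\overline\al$. By symmetry all blocks in $B_m$ lie strictly between $\overline w$ and $w$. Hence $w^->\overline w$ and $a\le(w^-)^\f$. For $1\le i<m$, applying (\ref{eq:strict}) to $i$ and to $m-i$ gives $\overline w<\al_{i+1}\cdots\al_m^-\al_1\cdots\al_i$, and this block is smaller than $w$ because $\si^i\al\le\al$. So $(w^-)^\f\in V$.
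\end{proof}

A \emph{gap of level $j$} is a pair $(wca,\,w(c+1)\overline a)$ of elements of $V$, where $c$ is a digit and $|w|=j-1$. No element of $V$ lies strictly between the two ends of a gap.

\begin{lemma}\label{lem:gaps}
The map $(u,v)\mapsto(\max[u],\min[v])$ is a bijection from the pairs $u<v$ of consecutive blocks of $B_n$ onto the gaps of level at most $n$.
\end{lemma}

\begin{proof}
Let $u<v$ be consecutive and first differ at index $j$. Put $\xi=u_1\cdots u_ja$ and $\eta=u_1\cdots u_{j-1}(u_j+1)\overline a$. For all $x\in[u]$, $y\in[v]$ and $0\le i<j$ we have
\[
\si^ix\le\si^i\xi<\si^i\eta\le\si^iy.
\]
Hence $\xi,\eta\in V$. Their prefixes of length $n$ are distinct and lie between $u$ and $v$, so they equal $u$ and $v$. Thus $\xi=\max[u]$ and $\eta=\min[v]$. The inverse map truncates both ends of a gap to length $n$.
\end{proof}

\begin{proposition}\label{prop:kneading}
Let $\beta\in(\beta_c,N)$.
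\begin{itemize}
\item[(i)] We have $\sum_{n\ge0}\#B_n\,z^n=1/((1-z)K(z))$ for $|z|<1/\la$, and $1/\la$ is the least positive zero of $K$.
\item[(ii)] $\Pi_\la$ is non-decreasing on $V$, and $\Pi_\la(V)$ is an interval of length $1$.
\item[(iii)] $\Hm^s(\Pi_\beta(V))>0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $x\le y$ in $V$ let $g_j(x,y)$ be the number of gaps $(\xi,\eta)$ of level $j$ with $x\le\xi$ and $\eta\le y$. Run through $B_n$ in increasing order from $x_1\cdots x_n$ to $y_1\cdots y_n$. By Lemma \ref{lem:gaps} the last digit increases by $1$ at a gap of level $n$, and changes by $\overline{a_{n-j}}-a_{n-j}=-e_{n-j}$ at a gap of level $j<n$. Therefore $y_n-x_n=g_n(x,y)-\sum_{j<n}g_j(x,y)e_{n-j}$, that is,
\begin{equation}\label{eq:kneading}
\sum_{n\ge1}(y_n-x_n)z^n=K(z)\sum_{n\ge1}g_n(x,y)z^n.
\end{equation}
All series converge for $|z|<1/\la$, since $g_n\le\#B_n$. For $x=\overline a$ and $y=a$ the left side is $1-K(z)$, and $\#B_n=1+g_1+\cdots+g_n$. This gives the identity in (i). The function $K$ is analytic in the unit disc and $\la>1$. By Pringsheim's theorem $1/\la$ is a singularity of $\sum\#B_nz^n$, so $K(1/\la)=0$. This proves (i).

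Since $K>0$ on $[0,1/\la)$, letting $z\uparrow1/\la$ in (\ref{eq:kneading}) gives $\Pi_\la(x)\le\Pi_\la(y)$. The equation $K(1/\la)=0$ says that $\Pi_\la(a)-\Pi_\la(\overline a)=1$. It also says that $\Pi_\la$ takes the same value at both ends of a gap. So the convex hulls of the sets $\Pi_\la([u])$, $u\in B_n$, cover $[\Pi_\la(\overline a),\Pi_\la(a)]$. They have length at most $\la^{-n}$ and $\Pi_\la(V)$ is compact, whence (ii).

By Lemma \ref{lem:X} (iii) and $\la=\beta^s$, the map $\Pi_\la\circ\Pi_\beta^{-1}$ is $s$-H\"older on $\Pi_\beta(V)$. Its image has positive length, and (iii) follows.
\end{proof}

\section{Proof of Theorem \ref{th:finite}}\label{sec:finite}

Let $\beta\in(\beta_c,N)$. We have to find the order of the zero of $K$ at $1/\la$. Put
\[
q_n:=\Pi_\la(\si^na)-\Pi_\la(\si^n\overline a),\qquad Q_\beta(z):=\sum_{n\ge0}q_nz^n.
\]
By Proposition \ref{prop:kneading} (ii) we have $q_0=1$ and $|q_n|\le1$. Also $e_n=\la q_{n-1}-q_n$, so
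\begin{equation}\label{eq:factor}
K_\beta(z)=(1-\la z)Q_\beta(z).
\end{equation}
The only other information that we need is that the integers $e_n$ have the same parity.

\begin{lemma}\label{lem:key}
Let $\la>1$, and let $Q(z)=\sum_{n\ge0}q_nz^n$ with $q_0=1$ and $q_n\in[-1,1]$. Suppose that the numbers $e_n=\la q_{n-1}-q_n$, $n\ge1$, are integers of the same parity. Then $Q>0$ on $[0,1/\la]$, unless $\la=2$ and $(e_n)=(3,-1,-1,\cdots)$.
\end{lemma}

\begin{proof}
Note that $(1-\la z)Q(z)=1-\sum e_nz^n$. Let $0<z\le1/\la$. There are four cases.

Case I. $\la\ge2$. Then $Q(z)\ge1-z/(1-z)\ge0$. If $Q(z)=0$, then $z=1/2$, $\la=2$ and $q_n=-1$ for all $n\ge1$. This is the stated exception.

From now on $\la<2$, so that $|e_n|\le2$. If the $e_n$ are odd, then $e_n=\pm1$, and the bound $|q_{n+1}|\le1$ forces
\begin{equation}\label{eq:odd}
e_{n+1}q_n=|q_n|,\qquad q_{n+1}=e_{n+1}(\la|q_n|-1).
\end{equation}
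In particular $e_1=1$, $q_1=\la-1$ and $q_2=\la^2-\la-1\in(-1,1)$.

Case II. The $e_n$ are odd and $\sqrt2\le\la<2$. Put $A=1+(\la-1)z=q_0+q_1z$. By (\ref{eq:odd}),
\[
|q_n+q_{n+1}z|=\big|(1+\la z)|q_n|-z\big|\le A,
\]
with strict inequality for $n=2$. Grouping the terms of $Q$ in pairs, we get
\[
Q(z)>A\Big(1-\frac{z^2}{1-z^2}\Big)\ge0.
\]

Case III. The $e_n$ are odd and $\la<\sqrt2$. Suppose that $|q_{2n-1}|\le\la-1$, which is true for $n=1$. Then $\la|q_{2n-1}|<1$, so (\ref{eq:odd}) gives $e_{2n+1}=-e_{2n}$ and
\[
|q_{2n+1}|=\big|\la-1-\la^2|q_{2n-1}|\big|\le\la-1.
\]
By induction both conclusions hold for all $n\ge1$. The numbers $\tilde q_n=q_{2n+1}/(\la-1)$ therefore satisfy $\tilde q_0=1$, $|\tilde q_n|\le1$ and $\la^2\tilde q_{n-1}-\tilde q_n=e_{2n}$. So $\tilde Q(z)=\sum\tilde q_nz^n$ satisfies the hypotheses with odd integers and with $\la^2<2$ in place of $\la$. From $1-\sum e_nz^n=(1-z)(1-\sum e_{2n}z^{2n})$ we obtain
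\[
Q(z)=(1-z)(1+\la z)\tilde Q(z^2).
\]
Finitely many such steps lead to Case II.

Case IV. The $e_n$ are even and $\la<2$. For $n\ge0$ put $\tilde q_n=q_0+\cdots+q_n$ and $\tilde e_n=e_1+\cdots+e_n-1$. Then $Q(z)=(1-z)\sum\tilde q_nz^n$, and $\la\tilde q_{n-1}-\tilde q_n=\tilde e_n$ is odd. By Cases II and III it is enough to prove that $|\tilde q_n|\le1$.

Put $y_n=-\tilde e_nq_n$. We claim that $\tilde e_n=\pm1$ and $2-\la\le y_n\le1$. This is clear for $n=0$. If it holds for $n$, then $-\tilde e_ne_{n+1}=\la y_n+\tilde e_nq_{n+1}>-1$. So either $e_{n+1}=0$, in which case $\tilde e_{n+1}=\tilde e_n$ and $y_{n+1}=\la y_n$; or $e_{n+1}=-2\tilde e_n$, in which case $\tilde e_{n+1}=-\tilde e_n$ and $y_{n+1}=2-\la y_n$. In both cases $2-\la\le y_{n+1}\le|q_{n+1}|\le1$, which proves the claim. Finally, substituting $\tilde q_{n-1}=\tilde q_n-q_n$ in the recursion gives
\[
(\la-1)|\tilde q_n|=|\la q_n+\tilde e_n|=|1-\la y_n|\le\la-1.\qedhere
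\]
\end{proof}

\begin{proposition}\label{prop:simple}
If $\beta\in(\beta_c,N)$ is not exceptional, then $1/\la$ is a simple zero of $K_\beta$, and $\#B_n=O(\la^n)$.
\end{proposition}

\begin{proof}
Suppose that $(e_n)=(3,-1,-1,\cdots)$. Then $N=2k$ and $a=(k+1)(k-1)^\f$, with $k\ge2$ because $k+1$ is a digit. As $a$ is not periodic, Lemma \ref{lem:max} gives $\al=a$, so $\beta$ is exceptional. For all other $\beta$, Lemma \ref{lem:key} and (\ref{eq:factor}) show that the zero is simple.

The function $B(z)=1/((1-z)K(z))$ is meromorphic in the unit disc, and $|B(z)|\le B(|z|)=O(1/(1-\la|z|))$ for $|z|<1/\la$. So its finitely many poles on the circle $|z|=1/\la$ are simple. Subtracting their principal parts leaves a function which is analytic in a larger disc. Hence $\#B_n=O(\la^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
(i) Positivity is Proposition \ref{prop:kneading} (iii). By Lemma \ref{lem:X} (ii) and Proposition \ref{prop:simple}, the elements of $X$ have at most $2+2N\sum_{i<n}\#B_i=O(\beta^{sn})$ prefixes of length $n$. Each prefix determines a set of diameter $O(\beta^{-n})$. Thus $\Hm^s(\Pi_\beta(X))<\f$.

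(ii) Here $a=\al=(k+1)(k-1)^\f$ and $\overline\al=(k-2)k^\f$. Hence
\begin{equation}\label{eq:double}
K_{\beta_*}(z)=\frac{(1-2z)^2}{1-z},\qquad\la=\beta^s=2.
\end{equation}
A sequence lies in $V$ if and only if its digits are in $\{k-2,\cdots,k+1\}$, each digit $k+1$ is followed by $(k-1)^\f$ or by a block $(k-1)^j(k-2)$ with $j\ge0$, and the reflected rule holds for the digit $k-2$ (compare the two-state graph in \cite{Allaart_2018}). With $Z=\{k-1,k\}^\f$ and $Y=[k+1]\cup[k-2]$, we get the disjoint union
\[
V=Z\cup\bigcup_{n\ge0}\ \bigcup_{w\in\{k-1,k\}^n}wY.
\]
In $Y$, as in $Z$, every prefix has exactly two extensions by one digit. Give mass $2^{-n}$ to each prefix of length $n$ of $Y$. Lemma \ref{lem:X} (iii) and the mass distribution principle show that $\Hm^s(\Pi_\beta(Y))>0$. Consequently
\[
\Hm^s(\U{N})\ge\sum_{n\ge0}2^n\beta^{-sn}\,\Hm^s(\Pi_\beta(Y))=\f.
\]
On the other hand, by Lemma \ref{lem:X} (ii), $\U{N}$ is contained in a countable union of similar copies of $\Pi_\beta(Z)$ and $\Pi_\beta(Y)$. Each copy can be covered by $O(r^{-s})$ intervals of length $r$ for every small $r$. This gives $\si$-finiteness. It also gives $\Hm^\varphi(\U{N})=0$ whenever $\liminf_{r\to0}\varphi(r)/r^s=0$. If this lower limit is positive, then $\Hm^\varphi$ dominates a positive multiple of $\Hm^s$, and $\Hm^\varphi(\U{N})=\f$.
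\end{proof}

\section{Proof of Theorem \ref{th:value}}\label{sec:value}

Suppose that $\beta\in(\beta_c,N)$ is not exceptional. For Borel sets $A\subseteq X$ put $\nu(A)=\Hm^s(\Pi_\beta(A))$, and let $\kappa=\nu(V)>0$. The map $\Pi_\beta$ is strictly increasing on $X$, so $\nu$ is a finite measure without atoms. If $A$ and $wA$ are both contained in $X$, then $\nu(wA)=\la^{-|w|}\nu(A)$.

\begin{lemma}\label{lem:distribution}
For every $d\in X$ we have $\nu\{x\in X:x\le d\}=\kappa\,\Pi_\la(d)$.
\end{lemma}

\begin{proof}
Denote the left side by $F(d)$, and put $b=\nu\{x\in X:x<\overline\al\}$. The sequences which may follow the digit $0$ in $X$ are those $x\in X$ with $x\le\al$. By Lemma \ref{lem:X} (i) they have measure $b+\kappa$. Those which may follow $N-1$ are the $x\in X$ with $x\ge\overline\al$, and those which may follow any other digit form $V$. So $\la F(d)=F(\si d)$ if $d_1=0$, and otherwise
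\[
\la F(d)=(b+\kappa)+(d_1-1)\kappa+(F(\si d)-b).
\]
In both cases $\la F(d)=\kappa d_1+F(\si d)$. Since $F$ is bounded, iteration gives the lemma.
\end{proof}

It remains to compute $\kappa$. Fix $p$ with $\la^p>2$. A block $wv\in B_{|w|+p}$ with $|v|=p$ is called \emph{inner} if it is neither the smallest nor the largest extension of $w$ in $B_{|w|+p}$. Let $S$ be the set of all $v\in B_p$ with $\nu([v])>0$ such that $wv$ is inner for some $w$.

\begin{lemma}\label{lem:inner}
For every $n$ there are countably many disjoint sets $w_i[v_i]\subseteq V$, with $|w_i|\ge n$ and $v_i\in S$, which cover $\nu$-almost all of $V$.
\end{lemma}

\begin{proof}
Let $wv$ be inner. There are $wx',wx''\in V$ such that $x'<x<x''$ for every $x\in[v]$. Each tail of $wx$ which starts inside $w$ lies between the corresponding tails of $wx'$ and $wx''$. Hence $[wv]=w[v]$.

Consider the elements of $V$ for which none of the prefixes of length $n+jp$, $j\ge1$, is inner. They have at most $2^j\#B_n$ prefixes of length $n+jp$, and each corresponding cylinder has measure at most $\kappa\la^{-n-jp}$. As $\la^p>2$, they form a null set. Partition the other elements according to their first inner prefix of such a length, and discard the null cylinders.
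\end{proof}

\begin{proof}[Proof of Theorem \ref{th:value}]
In view of Propositions \ref{prop:kneading} and \ref{prop:simple} and Lemma \ref{lem:distribution}, only the formulae for $\kappa$ are left. Let $v\in B_p$. By Proposition \ref{prop:kneading} (ii), $\Pi_\la([v])$ is an interval, say of length $\ell$. Lemma \ref{lem:distribution} gives $\nu([v])=\kappa\ell$. Every $A\subseteq[v]$ satisfies $(\diam\Pi_\beta(A))^s\ge\rho([v])\diam\Pi_\la(A)$, so $\nu([v])\ge\rho([v])\ell$. Hence $\rho([v])\le\kappa$, trivially so when $\ell=0$.

Suppose that $\rho([v])<\kappa$ for all $v\in S$. By Lemma \ref{lem:distribution} there are $\ep>0$ and, for each $v\in S$, an order interval $I_v\subseteq[v]$ such that
\[
(\diam\Pi_\beta(I_v))^s\le\nu(I_v)-\ep\,\nu([v]).
\]
Take the sets of Lemma \ref{lem:inner}, and use each $\Pi_\beta(w_iI_{v_i})$ as a single member of a cover. Its diameter is at most $\beta^{-n}$. So the approximating Hausdorff measure at this scale satisfies
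\[
\Hm^s_{\beta^{-n}}(\Pi_\beta(V))\le\sum_i\la^{-|w_i|}(\diam\Pi_\beta(I_{v_i}))^s+\nu\Big(V\setminus\bigcup_iw_iI_{v_i}\Big)\le(1-\ep)\kappa.
\]
The left side tends to $\kappa$ as $n\to\f$, a contradiction. Thus $\rho([v])=\kappa$ for some $v\in S$.

If $\la>2$, take $p=1$. Every $v\in S$ is then a digit with $\overline{a_1}<v<a_1$. So $[v]=vV$ and $\rho([v])=\rho(V)$.
\end{proof}

\section{Proof of Theorem \ref{th:critical}}\label{sec:critical}

In this section $\beta=\beta_c(N)$. Unique expansions in this base are built from Thue-Morse blocks, as Glendinning and Sidorov \cite{Glendinning_Sidorov_2001} discovered (see also \cite{Kong_Li_Dekking_2010}). We need this description in the form of an injective parametrization, so we derive it first.

Binary sequences $\om=\om_0\om_1\cdots$ are indexed from $0$, and $\om^*$ is obtained by exchanging $0$ and $1$. The substitution $\mu:0\mapsto01,\ 1\mapsto10$ is strictly increasing, preserves first symbols and fixes $\tau$ and $\tau^*$. Let $\Omega$ be the compact set of binary sequences in which every tail beginning with $0$ is at most $\tau$, and every tail beginning with $1$ is at least $\tau^*$.

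\begin{lemma}\label{lem:Omega}
The non-constant elements of $\Omega$ are exactly the sequences $c^n\mu(\eta)$ with $c\in\{0,1\}$, $n\ge0$ and $\eta\in\Omega$. If $c^n\mu(\eta)=\tilde c^{\,\tilde n}\mu(\tilde\eta)$ and $\eta,\tilde\eta$ are non-constant, then $n=\tilde n$.
\end{lemma}

\begin{proof}
A tail of $c^n\mu(\eta)$ either equals some $\mu(\si^i\eta)$, or begins with $00$, $010$, $11$ or $101$. So $\eta\in\Omega$ implies $c^n\mu(\eta)\in\Omega$.

Call $i$ a \emph{double} of $\om$ if $\om_i=\om_{i+1}$. A sequence is in the range of $\mu$ if and only if all its doubles are odd. By symmetry, a non-constant element of $\Omega$ may be assumed to be $0^r\om$, where $\om$ begins with $01$. Suppose that $\om$ has two successive doubles of opposite parity, and let $i<i'$ be the first such pair. Then $i\ge1$, and $i-1$ is not a double. So $\si^{i-1}\om$ or $(\si^{i-1}\om)^*$ begins with $01(10)^j11$ for some $j\ge0$. It then exceeds $\tau=0110100\cdots$, which is impossible. Thus all doubles of $\om$ have the same parity, and $\om$ equals $\mu(\eta)$ or $0\mu(\eta)$ for some $\eta$. The properties of $\mu$ listed above give $\eta\in\Omega$.

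For the last assertion suppose that $n<\tilde n$. Then $\mu(\eta)=\tilde c^{\,\tilde n-n}\mu(\tilde\eta)$, which forces $\tilde n-n=1$. But $\mu(\tilde\eta)$ has an odd double, and this gives an even double of $\mu(\eta)$, a contradiction.
\end{proof}

For a binary sequence $\om$ define $\psi(\om)$ by the right side of (\ref{eq:KL}), with $\om$ in place of $\tau$. Then $\psi(\tau)=\al$, $\psi(\om^*)=\overline{\psi(\om)}$ and $\psi\circ\si=\si\circ\psi$. The map $\psi$ is strictly increasing on the sequences with a given first symbol, and injective on the range of $\mu$.

\begin{lemma}\label{lem:psi}
$\psi(\mu(\Omega))\subseteq V\subseteq\psi(\Omega)$.
\end{lemma}

\begin{proof}
Let $d=\psi(\om)$. By the properties of $\psi$, we have $\om\in\Omega$ if and only if $\si^nd\le\al$ whenever $\om_n=0$, and $\si^nd\ge\overline\al$ whenever $\om_n=1$. So the second inclusion holds if $V$ lies in the range of $\psi$. For $N=2k$ this is clear, since $V\subseteq\{k-1,k\}^\f$. For $N=2k+1$ we have $\al=(k+1)k(k-1)\cdots$. Hence in an element of $V$ the digits different from $k$ are alternately $k+1$ and $k-1$, as required.

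Now let $\om\in\mu(\Omega)\subseteq\Omega$. By symmetry it is enough to check that $\si^nd\le\al$ also when $\om_n=1$. If $N$ is odd or $n=0$, then $d_{n+1}<\al_1$. If $N$ is even and $n\ge1$, then $d_n=\al_1$. By induction $\si^{n-1}d\le\al$, and so $\si^nd\le\si\al\le\al$.
\end{proof}

Put $u_j=\mu^j(0)$, so that $|u_j|=2^j$ and $u_{j+1}=u_ju_j^*$. For $m>0$ write $u_j^{-m}=(u_j^*)^m$. Let $T$ be the set of integer sequences $\m=(m_j)_{j\ge1}$ with infinitely many non-zero terms, and define
\[
\om(\m)=u_1^{m_1}u_2^{m_2}\cdots,\qquad\Theta(\m)=\Pi_\beta(\psi(\om(\m))),\qquad n_j=\sum_{i=1}^j|m_i|2^i.
\]
A \emph{cylinder of order $j$} in $T$ is obtained by fixing $m_1,\cdots,m_j$, and $n_j$ is its \emph{weight}.

\begin{lemma}\label{lem:Theta}
The map $\Theta$ is injective and takes Borel sets to Borel sets. The images of two cylinders of the same order and weight are translates of each other. For every gauge, $\Hm^\varphi(\Theta(T))\le\Hm^\varphi(\U{N})$, and if the left side vanishes, then so does the right side.
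\end{lemma}

\begin{proof}
Repeated use of Lemma \ref{lem:Omega} shows that $u_1^{m_1}\cdots u_j^{m_j}\tau\in\mu(\Omega)$, and hence $\om(\m)\in\mu(\Omega)$ by compactness. The uniqueness part of that lemma shows that $\om(\m)$ determines $m_1,m_2,\cdots$ in turn. So $\Theta$ is a continuous injection of $T$ into $\Pi_\beta(V)$, and it preserves Borel sets by the Lusin-Souslin theorem. Passing from one cylinder to another of the same order and weight replaces a fixed prefix of $\om(\m)$ by another of the same length. Since $\Pi_\beta\circ\psi$ is affine in the symbols, this is a translation.

Conversely, apply Lemma \ref{lem:Omega} repeatedly to an element of $\mu(\Omega)$. It equals some $\om(\m)$, unless the process reaches a constant sequence, $\tau$ or $\tau^*$. This happens for only countably many elements. By Lemmas \ref{lem:X} (ii), \ref{lem:Omega} and \ref{lem:psi}, $\U{N}$ is therefore covered by countably many translates of the sets $\beta^{-n}\Theta(T)$, $n\ge0$. As $\varphi$ is non-decreasing, these are null if $\Theta(T)$ is.
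\end{proof}

The next proof exploits translation invariance, in the spirit of \cite{Elekes_Keleti_2006}.

\begin{proposition}\label{prop:nogauge}
If $\Hm^\varphi(\Theta(T))<\f$, then $\Hm^\varphi(\Theta(T))=0$.
\end{proposition}

\begin{proof}
The formula $\nu(A)=\Hm^\varphi(\Theta(A))$ defines a finite Borel measure on $T$, under which cylinders of the same order and weight have the same mass. Fix $\ell\in\mathbb Z$ and $j\ge2$. On cylinders with $m_1=\ell$ and $m_j>0$, the map
\[
(\ell,m_2,\cdots,m_{j-1},m_j)\mapsto(|\ell|+2^{j-1},m_2,\cdots,m_{j-1},m_j-1)
\]
is injective and preserves the weight. There is a similar map for $m_j<0$. Hence
\[
\sum_{j\ge2}\nu\{m_1=\ell,\ m_j\ne0\}\le2\sum_{j\ge2}\nu\{m_1=|\ell|+2^{j-1}\}\le2\nu(T)<\f.
\]
Every element of $T$ has infinitely many non-zero terms. By the Borel-Cantelli lemma $\nu\{m_1=\ell\}=0$ for each $\ell$.
\end{proof}

\begin{lemma}\label{lem:upper}
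If $\ga>1/8$, then $\Hm^{\varphi_\ga}(\Theta(T))=0$.
\end{lemma}

\begin{proof}
For $\m\in T$ put $L_j=\log_2(n_j+2^{j+1})$ and $S_j=\sum_{i\le j}(L_i-i)$. The sequence $(L_j)$ increases, $L_j\ge j$, and $|m_j|+2\le2^{L_j-j}$. We claim that
\begin{equation}\label{eq:eighth}
\liminf_{j\to\f}S_j/L_j^2\le1/8.
\end{equation}
Indeed, suppose that $S_j\ge\ga'L_j^2$ for all large $j$, where $\ga'>0$. Since $S_j\le jL_j$, the number $c=\limsup L_j/j\ge1$ is finite. Then $S_j\le(c-1+o(1))j^2/2$. It follows that $\ga'c^2\le(c-1)/2\le c^2/8$, which proves (\ref{eq:eighth}).

Choose $\ep>0$ with $(1+\ep)/8<\ga$. Let $P$ be the probability measure under which the $m_j$ are independent and take the value $m\in\mathbb Z$ with probability proportional to $(|m|+2)^{-1-\ep}$. The cylinder $C_j$ of order $j$ containing $\m$ satisfies
\[
\log_2P(C_j)\ge-(1+\ep)S_j-O(j).
\]
On $C_j$ the common prefix $u_1^{m_1}\cdots u_j^{m_j}$ is followed by $u_{j+1}$ or $u_{j+1}^*$. So $\Theta(C_j)$ is covered by two intervals of length $r_j=C\beta^{-2^{L_j}}$, where $C$ depends only on $N$, and
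\[
\log_2\varphi_\ga(r_j)=-\ga L_j^2+O(L_j).
\]
By (\ref{eq:eighth}), $\liminf_j\varphi_\ga(r_j)/P(C_j)=0$ for every $\m\in T$. Given $\delta>0$, choose for each $\m$ the first $j$ such that $r_j\le\delta$ and $\varphi_\ga(r_j)\le\delta P(C_j)$. The chosen cylinders partition $T$. They give a $\delta$-cover of $\Theta(T)$ whose $\varphi_\ga$-sum is at most $2\delta$.
\end{proof}

\begin{lemma}\label{lem:lower}
$\Hm^{\varphi_{1/8}}(\Theta(T))=\f$.
\end{lemma}

\begin{proof}
Fix a positive integer $b\ge4+\log_2\log_2\beta$. Choose the $m_j$ independently and uniformly in $\{1,\cdots,2^{j+b}\}$, and let $P$ be the law of $\Theta(\m)$. Suppose that two such sequences first differ at an index $i\le j$, with $m_i<m_i'$. After their common prefix $u_1^{m_1}\cdots u_i^{m_i}$, the sequence $\om(\m)$ continues with $u_iu_i^*$, and $\om(\m')$ with $u_iu_i$. So their images under $\psi$ first differ at the index $n_i+2^i\le2^{2j+b+1}$. By Lemma \ref{lem:X} (iii),
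\[
|\Theta(\m)-\Theta(\m')|\ge r_j:=\delta_\beta\,\beta^{-2^{2j+b+1}}.
\]
Let $I$ be an interval of length $r\in[r_{j+1},r_j)$ with $j$ large. By the choice of $b$ we have $\log_2\log_2(1/r)\le2j+2b$, so $\varphi_{1/8}(r)\ge2^{-(j+b)^2/2}$. Only one cylinder of order $j$ can contribute to $P(I)$. Therefore
\[
P(I)\le2^{-j(j+1)/2-bj}\le2^{(b^2-j)/2}\,\varphi_{1/8}(r).
\]
The factor $2^{(b^2-j)/2}$ tends to $0$ with $r$, and the mass distribution principle gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:critical}]
By Lemma \ref{lem:Theta} and Proposition \ref{prop:nogauge} no gauge is exact. The second assertion follows from Lemmas \ref{lem:Theta}, \ref{lem:upper} and \ref{lem:lower}, since $\varphi_\ga\ge\varphi_{1/8}$ near $0$ for $\ga\le1/8$.
\end{proof}

\section{Proof of Theorem \ref{th:holder}}\label{sec:holder}

A \emph{plateau} is a maximal non-degenerate interval in $(\beta_c,N)$ on which $\la(\cdot)$ is constant. We use the following results of \cite{KKL_2017,Allaart_Kong_2019} and \cite[Section 2]{ABK_2019}.

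\begin{proposition}\label{prop:plateaus}
The function $\la(\cdot)$ is continuous, non-decreasing and locally constant almost everywhere. If $\beta\in\E$, then $\al(\beta)\in V_\beta$. If $\beta$ is the left endpoint of a plateau, then $\al(\beta)$ is periodic.
\end{proposition}

Since $f=\log\la/\log\beta$, the functions $f$ and $\la$ have the same local H\"older exponents. For $\beta<\beta'$ in $(\beta_c,N)$ we write $\la,a$ and $\la',a'$ for the corresponding quantities. From (\ref{eq:factor}) and $K_{\beta'}(1/\la')=0$ we get
\begin{equation}\label{eq:compare}
\Big(1-\frac{\la}{\la'}\Big)Q_\beta(1/\la')=K_\beta(1/\la')=2\big(\Pi_{\la'}(a')-\Pi_{\la'}(a)\big).
\end{equation}

\begin{lemma}\label{lem:holder}
Let $I\subset(\beta_c,N)$ be a compact interval and $\theta=\min_If$. If $I$ contains no exceptional base, then $\la(\cdot)$ is $\theta$-H\"older on $I$. If $\la(\cdot)\ge2$ on $I$, then it is $(\theta/2)$-H\"older on $I$.
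\end{lemma}

\begin{proof}
All implied constants depend only on $N$ and $I$. Take $\beta<\beta'$ in $I$ with $\la<\la'$. Shrinking $[\beta,\beta']$ without changing $\la$ and $\la'$, we may assume that $\beta,\beta'\in\E$. Then $a=\al(\beta)$ and $a'=\al(\beta')$, and both belong to $V_{\beta'}$. If they first differ at index $n$, then Lemma \ref{lem:X} (iii) gives
\begin{equation}\label{eq:close}
\delta_{\beta'}(\beta')^{-n}\le\Pi_{\beta'}(a')-\Pi_{\beta'}(a)=\Pi_\beta(a)-\Pi_{\beta'}(a)=O(\beta'-\beta).
\end{equation}
The right side of (\ref{eq:compare}) is $O((\la')^{-n})$. As $\la'\ge(\beta')^\theta$, it is $O((\beta'-\beta)^\theta)$.

If $\la\ge2$, then $Q_\beta(1/\la')\ge1-1/(\la'-1)\ge1-\la/\la'$, and the second assertion follows. For the first one we show that $Q_\beta(z)$ is bounded away from $0$ for $\beta\in I\cap\E$ and $0\le z\le1/\la(\beta)$. Otherwise $Q_{\beta_j}(z_j)\to0$ along a sequence. Passing to a subsequence, we have $\beta_j\to\beta\in I$, $z_j\to z\le1/\la(\beta)$, $\al(\beta_j)\to d$, and $Q_{\beta_j}\to Q$ coefficientwise. Then $Q(z)=0$, and $Q$ satisfies the hypotheses of Lemma \ref{lem:key} with $e_n=2d_n-N+1$. Hence $N=2k\ge4$ and $d=(k+1)(k-1)^\f$. Since $\Pi_\beta(d)=1$, we get $\beta_*=\beta\in I$, a contradiction.
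\end{proof}

\begin{lemma}\label{lem:sharp}
Let $\beta'$ be the left endpoint of a plateau, and let $\theta>f(\beta')$. Then $\la(\cdot)$ is not $\theta$-H\"older on any neighbourhood of $\beta'$.
\end{lemma}

\begin{proof}
Cylinders are taken in $V_{\beta'}$. The sequence $a'=\al(\beta')$ is periodic. Write the length of $\Pi_{\la'}([a_1'\cdots a_n'])$ as $\ell_n(\la')^{-n}$. By Lemma \ref{lem:gaps}, $\ell_n=\Pi_{\la'}(\si^na')-\Pi_{\la'}(\si^i\overline{a'})$ for some $i$, so $\ell_n$ takes only finitely many values.

None of these values is zero. Indeed, $\la(\beta)<\la'$ for all $\beta<\beta'$, so by continuity there are $\beta\in\E$ arbitrarily close to $\beta'$ on the left. By (\ref{eq:close}) one of them has $a(\beta)\in[a_1'\cdots a_n']$. If $\ell_n=0$, then (\ref{eq:compare}) gives $K_\beta(1/\la')=0$, contrary to Proposition \ref{prop:kneading} (i). Thus $\ell=\min_n\ell_n>0$.

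For large $n$ put $\beta_n=\beta'(1-2(\beta')^{-n})$. Then
\[
\Pi_{\beta'}(a(\beta_n))\le\frac{\beta_n}{\beta'}\,\Pi_{\beta_n}(a(\beta_n))\le1-2(\beta')^{-n},
\]
whereas $\Pi_{\beta'}\ge1-(\beta')^{-n}$ on $[a_1'\cdots a_n']$. So $a(\beta_n)\in V_{\beta'}$ lies below this cylinder. Using (\ref{eq:compare}), Proposition \ref{prop:kneading} (ii) and $Q_{\beta_n}(z)\le1/(1-z)$, we obtain
\[
\la'-\la(\beta_n)\ge2\ell(\la'-1)(\la')^{-n}.
\]
The right side is a positive constant times $(\beta'-\beta_n)^{f(\beta')}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:holder}]
Suppose that $\beta\in\E$ is not exceptional. By Lemma \ref{lem:holder} and the continuity of $f$, the exponent at $\beta$ is at least $f(\beta)$. For any small neighbourhood $(\beta_1,\beta_2)$ of $\beta$, the open set where $\la(\beta_1)<\la(\cdot)<\la(\beta_2)$ is non-empty. It meets a plateau, and hence contains it. So left endpoints of plateaus come arbitrarily close to $\beta$, and by Lemma \ref{lem:sharp} the exponent is at most $f(\beta)$.

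Now let $N=2k\ge4$. For $\beta\ge k+1$ we have $\{k-1,k\}^\f\subseteq V_\beta$, so $\la(\cdot)\ge2$ near $\beta_*$. By Lemma \ref{lem:holder} the exponent at $\beta_*$ is at least $f(\beta_*)/2$. For $n\ge2$ define $\beta_n>\beta_*$ by $\al(\beta_n)=((k+1)(k-1)^{n-1})^\f$. This sequence lies in $V_{\beta_n}$, so it equals $a(\beta_n)$. We have
\[
1-\frac{\beta_*}{\beta_n}\le1-\Pi_{\beta_n}(\al(\beta_*))=\sum_{j\ge1}2\beta_n^{-jn-1}=O(\beta_*^{-n}).
\]
In particular $\la_n:=\la(\beta_n)\to2$. By (\ref{eq:double}) and (\ref{eq:compare}),
\[
\frac{(1-2/\la_n)^2}{1-1/\la_n}\ge4\la_n^{-n-1}.
\]
Hence $\la_n-2\ge2^{-n/2+o(n)}$. So $\beta_*\in\E$, and the exponent at $\beta_*$ is at most $\log2/(2\log\beta_*)=f(\beta_*)/2$.
\end{proof}

\section{Explicit formulae for the Hausdorff measure of $\U{N}$}\label{sec:explicit}

We do not know a closed form for the constant $\kappa$ in general. There is one on the intervals below, which contain all $1$-level admissible intervals of \cite[Section 7]{Kong_Li_2015} on which the dimension is positive.

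\begin{theorem}\label{th:explicit}
Let $t$ be an integer with $N/2\le t\le N-2$, and put $m=2t+2-N$. Suppose that
\[
t+1\le\beta\le\beta_t:=\frac{t+2+\sqrt{(t+2)^2-4m}}{2}.
\]
Then $s=\log m/\log\beta$ and
\[
\Hm^s(\U{N})=\frac{N-1}{m-1}\Big(\frac{m-1}{\beta-1}\Big)^s,
\]
except when $m=2$ and $\beta=\beta_t$, in which case the measure is infinite.
\end{theorem}

\begin{proof}
We have $a(t+1)=\al(t+1)=t^\f$ and $a(\beta_t)=\al(\beta_t)=(t+1)\overline t^{\,\f}$. The corresponding kneading series are
\[
\frac{1-mz}{1-z}\qquad\text{and}\qquad\frac{(1-2z)(1-mz)}{1-z}.
\]
Since $m\ge2$, it follows that $\la=m$ on $[t+1,\beta_t]$. A base in this interval is exceptional exactly when $m=2$ and $\beta=\beta_t$, and then Theorem \ref{th:finite} (ii) applies.

For the other bases consider $Z=\{\overline t,\cdots,t\}^\f\subseteq V$. The set $\Pi_m(Z)$ is an interval of length $1$, so it equals $\Pi_m(V)$. The monotone map $\Pi_m$ is therefore constant on each of the countably many order intervals which make up $V\setminus Z$. By Lemma \ref{lem:distribution} this set is null, and $\kappa=\Hm^s(\Pi_\beta(Z))$.

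The set $\Pi_\beta(Z)$ is the uniform Cantor set with $m$ equally spaced pieces of ratio $1/\beta$, and its diameter is $(m-1)/(\beta-1)$. The $s$-dimensional measure of such a set is the $s$-th power of its diameter \cite[Theorem 1.15]{Falconer_1985}. The formula now follows from Theorem \ref{th:value}.
\end{proof}

\end{document}
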